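\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\lev}{\operatorname{lev}}

\begin{document}

\title[A finer Gowers dichotomy for F-spaces]{A finer Gowers dichotomy for F-spaces and operators on hereditarily indecomposable spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We refine the Gowers dichotomy for F-spaces to a list of five totally incomparable types of subspace, and show that every type occurs. Two of the types have no locally convex or locally bounded members. One of these is represented by a hereditarily indecomposable space with a basis on which some operator is not a scalar plus a strictly singular operator. This answers a question of Androulakis, Dilworth and Kalton. We also prove that in a Schwartz F-space with a basis the hereditarily indecomposable alternative can be chosen so that it carries no such operator.
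\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to sharpen the Gowers dichotomy for F-spaces (complete metrizable topological vector spaces) and to show where the sharpening must stop. Scalars are real or complex. Unless we say otherwise, F-spaces are infinite-dimensional, and \emph{subspaces} are closed and infinite-dimensional. Subspaces $V,W$ of $X$ are \emph{separated} if addition is an isomorphic embedding of $V\oplus W$ into $X$. The space $X$ is \emph{hereditarily indecomposable} (HI) if it has no separated pair of subspaces, and \emph{strongly HI} (SHI) if some non-zero vector lies in all of its subspaces. We start from the following theorem, due to Gowers \cite{G} for Banach spaces and to Androulakis, Dilworth and Kalton \cite[Theorems 5.5 and 5.7]{ADK} in general.

\begin{Thm}[\cite{G}, \cite{ADK}]\label{old}
Every F-space contains an unconditional basic sequence or an HI subspace. An F-space without basic sequences contains an SHI subspace.
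\end{Thm}

In a Banach space each alternative says more than it appears to. Call a basic sequence $(x_n)$ \emph{solid} if the maps $\sum t_nx_n\mapsto\sum a_nt_nx_n$ with $|a_n|\le1$ are equicontinuous on its linear span. Unconditionality requires this only for $a_n\in\{0,1\}$, and in quasi-Banach spaces the two notions agree. Say that a space has \emph{few operators} if every operator on it is a scalar multiple of the identity plus a strictly singular operator. Gowers and Maurey \cite{GM} showed that complex HI Banach spaces have few operators. This is extended to quasi-Banach spaces in \cite[Theorem 6.12]{ADK}, and the question for F-spaces is raised in \cite[\S6]{ADK}. Ferenczi \cite{F} proved that a complex Banach space $Y$ is HI exactly when every operator from a subspace of $Y$ into $Y$ is a multiple of the inclusion plus a strictly singular operator.

For Banach spaces the dichotomy has been refined several times (see \cite{G2}, \cite{FR}, \cite{CRF}). We are not aware of refinements that address spaces which are not locally bounded. The relevant dividing line turns out to be a very weak form of convexity. Following Turpin \cite{T}, we call $X$ \emph{galbed} if there are numbers $a_n>0$ such that every neighborhood $U$ of zero admits a neighborhood $V$ with $a_1V+\dots+a_nV\subset U$ for all $n$. Locally convex spaces and locally bounded spaces are galbed.

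\begin{Thm}\label{list}
Every F-space contains a subspace $Y$ of one of the following types.
\begin{enumerate}
\item[(I)] $Y$ has a solid basis.
\item[(II)] $Y$ has an unconditional basis, but contains no solid basic sequence and no galbed subspace.
\item[(III)] $Y$ is an HI quasi-Banach space with a basis.
\item[(IV)] $Y$ is an HI space with a basis and contains no galbed subspace.
\item[(V)] $Y$ is SHI.
\end{enumerate}
Spaces of different types have no isomorphic subspaces, and all five types occur.
\end{Thm}

In particular, a galbed F-space with a basis contains either a solid basic sequence or an HI quasi-Banach space. The selection of $Y$ follows fairly quickly from Theorem \ref{old}. The substance of Theorem \ref{list} is that (II) and (IV) cannot be removed, and our examples satisfy a strong compactness condition. Recall that $X$ is a \emph{Schwartz space} if every neighborhood $U$ of zero admits a neighborhood $V$ which, for each $\epsilon>0$, is covered by finitely many translates of $\epsilon U$. This property passes to subspaces, and it excludes locally bounded subspaces.

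\begin{Thm}\label{examples}
Over either scalar field there are Schwartz F-spaces $X_1$ and $X_2$ with the following properties.
\begin{enumerate}
\item[(a)] $X_1$ is HI and has a basis $(e_n)$. The formula $Te_n=ne_n$ defines a continuous operator on $X_1$, and $T-\lambda I$ is Fredholm for every scalar $\lambda$.
\item[(b)] For every subspace $Y$ of $X_1$ there are a subspace $Z\subset Y$ and an operator $Z\to Y$ which is not a multiple of the inclusion plus a strictly singular operator.
\item[(c)] $X_2$ has an unconditional basis but contains no solid basic sequence.
\end{enumerate}
\end{Thm}

Part (a) answers the question of \cite{ADK} in the negative. Part (b) shows that the dichotomy fails for F-spaces if ``HI'' is replaced by Ferenczi's condition. Part (c) shows that it fails if ``unconditional'' is replaced by ``solid''. For individual series, the gap between unconditional and bounded multiplier convergence was found by Rolewicz and Ryll-Nardzewski \cite{RR}.

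Although the HI property does not imply few operators, one can still try to obtain them by choosing the subspace well. This succeeds for Schwartz spaces, even over the reals.

\begin{Thm}\label{few}
A Schwartz F-space with a basis contains either an unconditional basic sequence or an HI subspace with few operators.
\end{Thm}

We have not been able to remove the Schwartz hypothesis from this theorem. Corollary \ref{last} identifies the remaining case for complex scalars.

Our construction uses the coding of Maurey and Rosenthal \cite{MR} and the averaging arguments of Schlumprecht \cite{S} and of Gowers and Maurey \cite{GM}. The idea of building an algebra of operators into the norm comes from \cite{GM2}, and continuous actions of the field of rational functions go back to Williamson \cite{W}. Two changes are needed here. An F-norm is not homogeneous, so each vector must be produced with a prescribed size. Also, the special functionals are replaced by distance functions. Theorem \ref{few} is related to the rigid space of Kalton and Roberts \cite{KR} and to the Fr\'echet spaces with restricted operators in \cite{DV} and \cite{BB}; the difference is that our space has to be found inside a given one.

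After some preliminaries in \S\ref{basic}, the construction occupies \S\ref{norm} and \S\ref{exact}. We prove Theorem \ref{list} in \S\ref{appl} and treat operators in \S\ref{ops}.

\section{Basic sequences}\label{basic}

We refer to \cite{KPR} and \cite{R} for background. All F-norms satisfy $\rho(tx)\le\rho(x)$ for $|t|\le1$. Suppose $X$ has a basis $(e_n)$. We write $Jx$ for the basis projection of $x$ onto an interval $J\subset\N$, and $X^{(n)}$ for the closed span of $(e_i)_{i>n}$. We always use an F-norm with $\rho(Jx)\le\rho(x)$ for all intervals $J$. The basis is \emph{regular} if $\inf_n\rho(e_n)>0$.

The space $\omega$ of all scalar sequences has a solid basis. If an F-space contains no copy of $\omega$, then there is $\delta>0$ such that every line through the origin contains a vector with $\rho(x)>\delta$. This is a theorem of Bessaga, Pe\l czy\'nski and Rolewicz (see \cite{R}). In such a space every basic sequence can be rescaled to be regular.

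The following perturbation lemma is standard.

\begin{Lem}\label{pert}
Let $X$ have a basis, and let $(y_n)$ be a block basis with $\rho(y_n)\ge\delta>0$. If $\sum\rho(v_n-y_n)<\delta/2$, then $(v_n)$ is a basic sequence equivalent to $(y_n)$. Consequently every subspace of $X$ contains either a copy of $\omega$ or a sequence equivalent to a block basis.
\end{Lem}

\begin{proof}
Let $(t_n)$ be finitely supported with $t=\max|t_n|>0$. Both $t^{-1}\sum t_ny_n$ and $t^{-1}\sum t_nv_n$ have F-norm at least $\delta/2$. Hence, if either $\sum t_ny_n$ or $\sum t_nv_n$ tends to zero as the coefficients vary, then $t\to0$. The difference of the two sums has F-norm at most $\sum\rho(t(v_n-y_n))$, which then tends to zero by dominated convergence. This proves equivalence.

If a subspace $Y$ does not contain $\omega$, then for some $\delta>0$ every $Y\cap X^{(m)}$ contains a vector with $\rho(v)>\delta$. We choose such vectors successively and truncate them.
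\end{proof}

The next result adapts the argument of \cite{BPR} for Fr\'echet spaces; see also \cite{Kg}. We include the proof for completeness.

\begin{Prop}\label{galb}
Let $X$ be a galbed F-space with a regular basis. If $X$ is not locally bounded, it has a solid block basis.
\end{Prop}

\begin{proof}
Let $0<a_n\le1$ be as in the definition of a galbed space. Choose balls $U_k=\{\rho\le\delta_k\}$, with $\delta_1<\inf\rho(e_n)$ and $2\delta_{k+1}\le\delta_k$, such that $\sum_{n\le N}a_nU_{k+1}\subset U_k$ for all $N$. Each $U_k$ is unbounded, while its finite-dimensional basis projections are bounded. We can therefore arrange that, for every $n$, the ball $U_{k+1}$ fails to absorb the finitely supported vectors of $U_k\cap X^{(n)}$. Let $\|\cdot\|_k$ be the Minkowski functional of $U_k$.

We choose successive blocks $y_n=z_1+\dots+z_{n+2}$. Here the $z_m\in U_m$ depend on $n$, are successive blocks, and satisfy
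$$\|z_m\|_{m+1}\ge a_n^{-1}\max(1,\|z_1+\dots+z_{m-1}\|_{m-1})\qquad(m\ge2).$$
For $k\le n$ put $B=\max(1,\|z_1+\dots+z_{k+1}\|_{k+1})$. Then $\rho(y_n/B)\le2\delta_{k+1}\le\delta_k$, so
$$\|y_n\|_k\le B\le a_n\|z_{k+2}\|_{k+3}\le a_n\|y_n\|_{k+3}.$$
Now let $\sum t_ny_n\in U_l$, where $l\ge k+4$ and $k\delta_l\le\delta_k$. For $n>k$ we have $t_ny_n\in U_{k+4}$, and hence $t_ny_n\in a_nU_{k+1}$. If $|\lambda_n|\le1$, it follows that $\rho(\sum\lambda_nt_ny_n)\le k\delta_l+\delta_k\le2\delta_k$.
\end{proof}

\section{An F-norm on $c_{00}$}\label{norm}

We write $x<y$ for successively supported vectors in $c_{00}$, and similarly for intervals. A vector is \emph{rational} if its coordinates have rational real and imaginary parts. In this section and the next, a \emph{block subspace} is the linear span of an infinite block basis; it is rational if that block basis can be chosen rational. Put
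$$\rho_0(x)=\max_n|x(n)|^{1/n},\qquad \sigma(x)=\sum_n|x(n)|^{1/n}.$$

Let $\A$ be an algebra of scalar sequences containing the constants. It acts on $c_{00}$ by multiplication. Let $\nu:\A\to[0,\infty)$ vanish at $0$, equal $1$ on non-zero constants, and satisfy
$$\nu(a+b)\le\nu(a)+\nu(b),\qquad \nu(ab)\le\nu(a)\nu(b).$$
For an interval $J$ put $C_J(a)=\max\big(1,\nu(a),\sup_{n\in J}|a(n)|^{1/n}\big)$.

A subadditive function $\tau$ on $c_{00}$ with $0\le\tau\le\sigma$ will be called \emph{admissible} if, for all intervals $J$ and all $a\in\A$ with $C_J(a)<\infty$,
\begin{equation}\label{adm}
\tau(Jx)\le\tau(x),\qquad \tau(aJx)\le C_J(a)\tau(Jx).
\end{equation}
Such a function is an F-seminorm and is continuous on finite-dimensional spaces. The functions $0$ and $\rho_0$ are admissible, and so is any supremum of admissible functions.

We assume that for each $j\ge1$ we are given an integer $k_j\ge2$, scalars $\lambda^j_1,\dots,\lambda^j_{k_j}$ of modulus at most one, and a number $B_j\ge1$, satisfying the following condition.

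\medskip
\noindent(H) \emph{If $a\in\A$ and $\nu(a)<j$, then there are $s\le k_j$, $b\in\A$ and a set $F\subset\N$ with at most $j$ elements such that $b(\lambda_s^j-a)=1_{\N\setminus F}$ and $C_\N(b)\le B_j$.}
\medskip

\begin{Thm}\label{machine}
There is an admissible F-norm $\rho\ge\rho_0$ with the following property. For every $j$ and all rational block subspaces $V_1,\dots,V_{k_j}$ there are $x_1<\dots<x_n$ with $x_s\in V_s$, $\rho_0(x_s)\le1$ and
$$\rho\Big(\sum_{s=1}^nx_s\Big)\le\frac3j,\qquad \rho\Big(\sum_{s=1}^n\lambda^j_sx_s\Big)\ge1.$$
Here the subscripts of $V_s$ and $\lambda^j_s$ are read modulo $k_j$.
\end{Thm}

We define $\rho$ now and verify this property in \S\ref{exact}.

First we fix parameters. Put $p_0=m_1=2$. Given $m_j$ and all parameters of smaller index, choose in turn:
\begin{itemize}
\item $1<r_j\le p_{j-1}$ with $n_i^{1-1/r_j}\le2$ for $i<j$;
\item an integer $K_j$ with $K_j^{1-1/r_j}\ge m_j$;
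\item $1<p_j<r_j$ with $K_j^{1-1/p_j}\le2$;
\item $M_j=m_j^{p_j/(r_j-p_j)}$ and $L_j=\lceil201M_jm_j\rceil^2$;
\item an integer $N_j$ so large that $n_j=k_jN_j$ satisfies
\begin{equation}\label{Nj}
2B_j\big(120k_jn_j^{1/p_j}+12M_jm_j\big)\le N_j/j;
\end{equation}
\item $m_{j+1}=\max(L_j,n_j^2)$.
\end{itemize}
Then $(m_j)$ increases, $(p_j)$ decreases, and $M_j\ge m_j\ge2^j$. Set
$$\eta_j=\frac{2B_jm_j}{N_j}\le1,\qquad\theta_j=\frac{m_j}{jN_j}.$$

Let $\kappa$ be an injection into $\N$ of the set of pairs $(j,\zeta)$, where $j\in\N$ and $\zeta$ is a finite, possibly empty, sequence of rational vectors. We choose it with $\kappa(j,\zeta)>j$. A \emph{$j$-sequence} is a sequence $\xi=(x_1<\dots<x_{n_j})$ of non-zero rational vectors. Its \emph{types} are the distinct integers
$$j_s=\kappa\big(j,(x_1,\dots,x_{s-1})\big).$$
We write $I_s$ for the smallest interval containing the support of $x_s$. The indices $1,\dots,n_j$ are divided into $N_j$ \emph{groups} of $k_j$ consecutive integers. A group $G$ is \emph{inside} an interval $I$ if $I_s\subset I$ for all $s\in G$.

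Suppose for the moment that $(\rho_j)_{j\ge1}$ is any sequence of admissible functions, and put
$$\tau_j=\max\big(\rho_0,\ \sup_{i\ge j}\rho_i\big).$$
For a group $G$ of a $j$-sequence $\xi$, define
\begin{align*}
\pi_G(x)&=\inf_{a\in\A}\Big\{\theta_j\nu(a)+\sum_{s\in G}\rho_{j_s}(I_sx-ax_s)\Big\},\\
\bar\pi_G(x)&=\sum_{s\in G}\rho_{j_s}(I_sx).
\end{align*}
Both functions are subadditive. Taking $a=0$ shows that $\pi_G\le\bar\pi_G$. A \emph{$j$-atom on $I$}, for a finite interval $I$, is either the function $x\mapsto\tau_{j+1}(Ix)$ or a function
$$\psi_{\xi,I}(x)=\sum_{G\text{ inside }I}\pi_G(x)+\sum_{G\text{ not inside }I}\bar\pi_G(Ix),$$
where $\xi$ is a $j$-sequence.

A $j$-atom $\psi$ on $I$ is subadditive and depends only on $Ix$. Moreover
\begin{equation}\label{major}
\psi(x)\le\sum_s\tau_{j+1}(I_s'x)\le\sigma(Ix)
\end{equation}
for some family of at most $n_j$ successive intervals $I'_s\subset I$. If $J$ is an interval, let $\psi^J$ be the corresponding atom on $I\cap J$. Then
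\begin{equation}\label{restr}
\psi(Jx)\le\psi^J(x),\qquad\psi^J(ax)\le C_J(a)\psi^J(x).
\end{equation}
The first inequality follows from $\pi_G\le\bar\pi_G$. For the second, only the groups inside $I\cap J$ need comment. For such a group each vector $I_sx-bx_s$ is supported in $J$. Thus if $b$ competes in the infimum for $\pi_G(x)$, then $ab$ competes for $\pi_G(ax)$, and its value is at most $C_J(a)$ times as large.

Now define
\begin{equation}\label{implicit}
\rho_j'(x)=\frac1{m_j}\sup\Big(\sum_q\psi_q(x)^{p_j}\Big)^{1/p_j},
\end{equation}
the supremum being over finite families of $j$-atoms on successive intervals. By \eqref{major} and \eqref{restr}, $\rho'_j$ is admissible and $\rho_j'\le\sigma/m_j$. The map $(\rho_j)\mapsto(\rho_j')$ is order preserving on the complete lattice of sequences of admissible functions. By the Knaster--Tarski theorem it has a fixed point. From now on $(\rho_j)$ is such a fixed point, and
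$$\rho=\tau_1.$$

For a function $\tau$ and $r\ge1$ write
$$\tau^{(r)}(x)=\sup\Big\{\Big(\sum_q\tau(J_qx)^r\Big)^{1/r}:\ J_1<J_2<\dots<J_l\Big\}.$$
By \eqref{implicit} and the first inequality of \eqref{restr},
\begin{equation}\label{lower}
\rho_j\le\sigma/m_j,\qquad \rho_j^{(p_j)}=\rho_j,\qquad\tau_{j+1}^{(p_j)}\le m_j\rho_j.
\end{equation}
In particular $\tau_j\le m_j\rho_j$, and hence
\begin{equation}\label{crude}
\tau_j^{(r_j)}\le m_j\rho_j\le m_j\tau_j.
\end{equation}

\section{Exact vectors}\label{exact}

We first show that the levels below $j$ are controlled by the remaining ones.

\begin{Lem}\label{low}
For every $j$,
$$\rho\le\tau_j^{(r_j)}\le2\rho_j+M_j\tau_{j+1},\qquad\text{and}\qquad m_i\rho_i\le2\tau_j^{(r_j)}\quad(1\le i<j).$$
\end{Lem}

\begin{proof}
Write $r=r_j$ and $\phi=\tau_j^{(r)}$, so that $\tau_j\le\phi$ and $\phi^{(r)}=\phi$. Suppose $i<j$ and $\tau_{i+1}\le\phi$. By \eqref{major} and H\"older's inequality, an $i$-atom on $I$ satisfies
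$$\psi(x)\le n_i^{1-1/r}\phi(Ix)\le2\phi(Ix).$$
Since $p_i\ge r$, we obtain $m_i\rho_i\le2\phi$, and so $\tau_i\le\phi$. Downward induction on $i$ gives all the assertions except the upper bound for $\phi$.

Put $\alpha=p_j/r$. Interpolating between $\ell_{p_j}$ and $\ell_\infty$ and using \eqref{lower}, we have
$$\tau_{j+1}^{(r)}\le(m_j\rho_j)^\alpha\tau_{j+1}^{1-\alpha}=\rho_j^\alpha(M_j\tau_{j+1})^{1-\alpha}\le\rho_j+M_j\tau_{j+1}.$$
Finally $\phi\le\rho_j^{(r)}+\tau_{j+1}^{(r)}$ and $\rho_j^{(r)}\le\rho_j$.
\end{proof}

The next lemma replaces the usual construction of $\ell_1^n$-averages. The point is that the size $\eta$ is prescribed in advance.

\begin{Lem}\label{flat}
For every $j$ and $\eta>0$, each block subspace $V$ contains a vector $w$ with
$$\tau_j(w)\ge\eta,\qquad\rho(w)\le60\eta,\qquad m_i\rho_i(w)\le120\eta\quad(1\le i<j).$$
\end{Lem}

\begin{proof}
Put $K=K_j$ and $\beta=4\eta/K$. Call a block basis $(w_l)$ \emph{stable} if the limits $t=\lim_l\tau_j(w_l)$ and $\lim_l\rho_i(w_l)$, $i\ge j$, exist and are finite. In that case put $b=\sup_{i\ge j}\lim_l\rho_i(w_l)$. Every block basis on which $\tau_j$ is bounded has a stable subsequence.

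Given a stable block basis, we form another one, $w'_n=w_{l_n}+w_{l'_n}$, with $l_1<l_1'<l_2<\cdots$. Having chosen $l_n$, take $i_n$ such that $\rho_i(w_{l_n})\le1/n$ for $i>i_n$. Then take $l_n'$ such that $\rho_i(w_{l_n'})\le b+1/n$ for $j\le i\le i_n$. Considering separately $i\le i_n$, $i>i_n$ and $\rho_0$, we see that $\limsup\tau_j(w_n')\le t+b$. Pass to a stable subsequence. Since $\rho_i^{(p_i)}=\rho_i$ and $p_i\le2$, its constants satisfy
$$t'\le t+b,\qquad\sqrt2\,b\le b'\le2b.$$

Start with a stable block basis in $V$ scaled so that $\tau_j(w_l)=\beta$. Then $b\ge\beta/m_j>0$. Repeat the above operation until, for the first time, $b\ge\beta$. At that stage
$$t\le\beta+\beta/(1-2^{-1/2})<5\beta.$$
We thus find $i\ge j$ and $w_1<\dots<w_K$ in $V$ with $\rho_i(w_l)\ge\beta/2$ and $\tau_j(w_l)\le5\beta$. Their sum $w$ satisfies
$$\tau_j(w)\ge\rho_i(w)\ge K^{1/p_j}\beta/2\ge K\beta/4=\eta.$$

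To estimate $\tau_j^{(r_j)}(w)$, let $J_1<J_2<\cdots$ be intervals. First consider those which meet the supports of at least two of the $w_l$. The support of each $w_l$ meets at most two of these, so they contribute at most $10K\beta$. By \eqref{crude}, the other intervals contribute at most $K^{1/r_j}m_j\cdot5\beta\le5K\beta$. Hence $\tau_j^{(r_j)}(w)\le15K\beta=60\eta$, and Lemma \ref{low} applies.
\end{proof}

We call $x$ \emph{$(j,\eta)$-exact} if
$$\eta<\rho_j(x)<2\eta\qquad\text{and}\qquad\tau_{j+1}(x)<\eta/M_j.$$
By Lemma \ref{low}, such a vector satisfies
\begin{equation}\label{sep}
\rho_0(x)\le\frac{\eta}{m_j},\qquad\rho_i(x)\le\frac{10\eta}{m_{\min(i,j)}}\quad(i\ge1,\ i\ne j).
\end{equation}

\begin{Lem}\label{ex}
Every rational block subspace contains a rational $(j,\eta)$-exact vector.
\end{Lem}

\begin{proof}
Put $L=L_j$ and $\eta'=\eta/(200M_j)$. Choose inductively $j<i_1<\dots<i_L$ and $w_1<\dots<w_L$ in the block subspace so that $w_l$ satisfies Lemma \ref{flat} for $(i_l,\eta')$, and so that $\rho_i(w_l)\le\eta'/L$ whenever $l<L$ and $i\ge i_{l+1}$.

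If $i>j$, then $m_i\ge L$. Hence $\rho_i(w_l)\le120\eta'/L$ for all but at most one $l$, and the exceptional term is at most $60\eta'$. Also $\rho_0(w_l)\le60\eta'$. Every partial sum $x$ of the $w_l$ therefore satisfies
$$\tau_{j+1}(x)\le180\eta'<\eta/M_j.$$
On the other hand $\tau_{j+1}(w_l)\ge\eta'$, so by \eqref{lower}
$$\rho_j(w_1+\dots+w_L)\ge L^{1/2}\eta'/m_j>\eta.$$
The first partial sum with $\rho_j(x)>\eta$ has $\rho_j(x)\le\eta+60\eta'<2\eta$, and so is exact. As the defining inequalities are strict, a small change of coefficients makes it rational.
\end{proof}

\begin{proof}[Proof of Theorem \ref{machine}]
Fix $j$, and drop the index $j$ from $k,N,n,p,B,\eta,\theta$ and $\lambda_s$. Apply Lemma \ref{ex} to tails of the spaces $V_s$. This gives, inductively, a $j$-sequence $\xi=(x_s)$ such that $x_s\in V_s$ and $x_s$ is $(j_s,\eta)$-exact. In particular $\rho_0(x_s)\le\eta\le1$. Put $u=\sum x_s$ and $u'=\sum\lambda_sx_s$.

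\emph{The lower estimate.} We claim that $\pi_G(u')\ge m_j/N$ for every group $G$ of $\xi$. Let $a\in\A$. If $\nu(a)\ge j$, then already $\theta\nu(a)\ge m_j/N$. Otherwise (H) provides $s\in G$, $b$ and $F$ with
$$x_s=b(\lambda_s-a)x_s+1_Fx_s.$$
By \eqref{sep}, $\sigma(1_Fx_s)\le j\rho_0(x_s)\le\eta/2$. Therefore
$$\eta\le\rho_{j_s}(x_s)\le B\rho_{j_s}\big((\lambda_s-a)x_s\big)+\eta/2,$$
so $\rho_{j_s}((\lambda_s-a)x_s)\ge\eta/(2B)=m_j/N$. This proves the claim. Using a single atom $\psi_{\xi,I}$ with $I$ large, we conclude that $\rho(u')\ge\rho_j(u')\ge1$.

\emph{The upper estimate.} The types $j_s$ are distinct and exceed $j$, and $m_{j+1}\ge n^2$. Hence \eqref{sep} gives
\begin{equation}\label{high}
\tau_{j+1}(u)\le12\eta,\qquad\rho_i(u)\le10\eta/n\quad\text{if } i>j,\ i\notin\{j_1,\dots,j_n\}.
\end{equation}
Let $g(I)$ be the number of groups of $\xi$ inside $I$. We claim that every $j$-atom $\psi$ on $I$ satisfies
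\begin{equation}\label{one}
\psi(u)\le\theta g(I)+50k\eta.
\end{equation}
For $\tau_{j+1}(Iu)$ this follows from \eqref{high}. Suppose $\psi=\psi_{\xi',I}$, where $\xi'=(x_s')$ has types $j_s'$. Let $s_0$ be the first index with $x'_{s_0}\ne x_{s_0}$, or $s_0=\infty$ if there is none.

At most two groups of $\xi'$ which are not inside $I$ can make a non-zero contribution. These two, and the group containing $s_0$, contribute at most $12k\eta$ each. A group inside $I$ which precedes $s_0$ has the same vectors and types as the corresponding group of $\xi$. Taking $a=1$ shows that it contributes at most $\theta$. Finally, if $s>s_0$, then $j_s'\notin\{j_1,\dots,j_n\}$ because $\kappa$ is injective. By \eqref{high}, the groups following $s_0$ contribute at most $10\eta$ in total. This proves \eqref{one}.

Now take $j$-atoms on successive intervals. At most $n$ of the intervals meet two or more of the $I_s$. By \eqref{one}, the values at $u$ of the corresponding atoms have $\ell_p$-norm at most $\theta N+50k\eta n^{1/p}$. An atom whose interval meets only $I_s$ takes the same value at $u$ as at $x_s$. For fixed $s$, these values have $\ell_p$-norm at most $m_j\rho_j(x_s)\le10\eta$. Atoms whose intervals meet no $I_s$ vanish at $u$. Consequently
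$$m_j\rho_j(u)\le\theta N+60k\eta n^{1/p}.$$
By Lemma \ref{low}, \eqref{high} and \eqref{Nj},
$$\rho(u)\le2\rho_j(u)+12M_j\eta\le\frac2j+\frac{2B}{N}\big(120kn^{1/p}+12M_jm_j\big)\le\frac3j.\qedhere$$
\end{proof}

\section{Applications to the dichotomy}\label{appl}

Let $X$ be the completion of $(c_{00},\rho)$, with $\rho$ as in Theorem \ref{machine}. By \eqref{adm} the unit vectors $(e_n)$ form a basis of $X$, and $\rho(e_n)=1$. Every $a\in\A$ with $C_\N(a)<\infty$ acts continuously on $X$.

\begin{Lem}\label{schwartz}
$X$ is a Schwartz space.
\end{Lem}

\begin{proof}
Let $V=\{\rho\le\delta\}$ and $U=\{\rho\le3\delta\}$. Given $M\ge1$, choose $n$ with $M^{1/n}\le2$. By \eqref{adm}, $\rho(Mx)\le2\rho(x)$ on $X^{(n)}$. The projection of $V$ onto the first $n$ coordinates is bounded, since $\rho\ge\rho_0$. It is therefore covered by finitely many translates of $M^{-1}V$. Hence $V$ is covered by finitely many translates of $M^{-1}U$.
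\end{proof}

To pass from block subspaces to arbitrary subspaces we use the following remark. Let $Y$ be a subspace of $X$ and let $\epsilon>0$. By successively choosing vectors in $Y\cap X^{(m)}$, scaling them and truncating, we find $v_n\in Y$ and a rational block basis $(y_n)$ with
$$\rho_0(y_n)\ge1,\qquad\sum\rho(v_n-y_n)<\epsilon.$$
If $Y$ has a basis, then $(v_n)$ can be taken to be a block basis of it. For a finite sum $x=\sum t_ny_n$ write $\tilde x=\sum t_nv_n$. If $\rho_0(x)\le1$, then $|t_n|\le1$ for all $n$, and so
\begin{equation}\label{tilde}
\rho(\tilde x-x)<\epsilon.
\end{equation}

\begin{proof}[Proof of Theorem \ref{examples}(a)]
Let $\A$ consist of the sequences $a$ for which there are polynomials $P$ and $Q\ne0$ with $Q(n)a(n)=P(n)$ for all $n$. Let $d(a)$ be the least $d\ge0$ such that $P$ and $Q$ can be chosen of degree at most $d$. Both $d(a+b)$ and $d(ab)$ are at most $d(a)+d(b)$. Hence $\nu(a)=1+d(a)$ for $a\ne0$, with $\nu(0)=0$, has the required properties.

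We verify (H) with $k_j=2$, $(\lambda_1^j,\lambda_2^j)=(1,0)$ and $B_j=20^j$. Suppose $\nu(a)<j$, and choose $P,Q$ of degree at most $d=d(a)<j$. Let $\|\cdot\|$ denote the sum of the moduli of the coefficients of a polynomial. One of $R=Q-P$ and $R=-P$ satisfies $\|R\|\ge\|Q\|/2$. For the corresponding $s$ we have $Q(n)(\lambda^j_s-a(n))=R(n)$ for all $n$.

Let $F$ be the set of positive integers at distance less than $1/2$ from some complex zero of $R$. It has at most $d$ elements. If $n\notin F$ and $\zeta$ is a zero of $R$, then
$$1+|\zeta|\le1+n+|n-\zeta|\le5n|n-\zeta|.$$
Factoring $R$ gives $|R(n)|\ge(5n)^{-d}\|R\|$. Define $b(n)=Q(n)/R(n)$ for $n\notin F$, and $b(n)=0$ for $n\in F$. Then $b(\lambda^j_s-a)=1_{\N\setminus F}$ and $d(b)\le2d$. Moreover $|b(n)|\le2(5n^2)^d$, so $|b(n)|^{1/n}\le2\cdot20^d$. Thus $C_\N(b)\le20^j$, and (H) holds.

Let $X_1$ be the resulting space. In Theorem \ref{machine}, let $v$ be the sum of the odd-numbered terms and $-w$ the sum of the even-numbered terms. Then $v\in V_1$, $w\in V_2$, $\rho(v)\ge1$ and $\rho(v-w)\le3/j$. Also $\rho_0(v),\rho_0(w)\le1$. By \eqref{tilde}, for any subspaces $Y_1,Y_2$ of $X_1$,
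\begin{equation}\label{HI}
\inf\{\rho(v-w):\ v\in Y_1,\ w\in Y_2,\ \rho(v)\ge1/2\}=0.
\end{equation}
Hence $X_1$ is HI.

Each $a\in\A$ has polynomial growth and so acts continuously on $X_1$. This applies to $a(n)=n$. It also applies to the sequence equal to $(n-\lambda)^{-1}$ for $n\ne\lambda$ and to $0$ for $n=\lambda$. Thus $T-\lambda I$ is invertible if $\lambda\notin\N$, and has one-dimensional kernel and cokernel if $\lambda\in\N$.
\end{proof}

If $e_n$ is identified with $z^n$, the complex space $X_1$ becomes a space of entire functions, and $T$ becomes the operator $z\,d/dz$.

\begin{proof}[Proof of Theorem \ref{examples}(c)]
Let $\A$ be the algebra of sequences taking finitely many values. Let $\nu(a)$ be the least number of indicator functions of which $a$ is a linear combination. We verify (H) with $k_j=2^j$, $\lambda_s^j=s2^{-j}$ and $B_j=2^{j+1}$. If $\nu(a)<j$, then $a$ takes at most $2^{j-1}$ values. Some $\lambda^j_s$ is therefore at distance at least $2^{-j-1}$ from all of them. We take $b=(\lambda^j_s-a)^{-1}$ and $F=\emptyset$; note that $\nu(b)\le2^{j-1}$.

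Let $X_2$ be the resulting space. Since $C_\N(1_A)=1$ for every $A\subset\N$, its basis is unconditional. Let $(z_n)$ be any basic sequence in $X_2$. Apply the remark preceding \eqref{tilde} to its closed span with $\epsilon=1/j$. Then apply Theorem \ref{machine} with every $V_s$ equal to the span of $(y_n)$. The vectors $\tilde x_s$ are successive blocks of $(z_n)$, and
$$\rho\Big(\sum\tilde x_s\Big)\le4/j,\qquad\rho\Big(\sum\lambda_s^j\tilde x_s\Big)\ge1-1/j.$$
As $j$ is arbitrary, $(z_n)$ is not solid.
\end{proof}

We can now prove the refined dichotomy.

\begin{proof}[Proof of Theorem \ref{list}]
If $X$ has no basic sequence, it contains a space of type (V) by Theorem \ref{old}. We may therefore assume that $X$ has a basis but contains no solid basic sequence. Then $X$ does not contain $\omega$. By Lemma \ref{pert}, every subspace contains a basic sequence. By Proposition \ref{galb}, every galbed subspace with a basis is locally bounded.

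Theorem \ref{old} gives a subspace $Y$ with a basis such that either this basis is unconditional or $Y$ is HI. In the first case, a galbed subspace of $Y$ would contain an unconditional basic sequence with locally bounded span. Such a sequence is solid, as one sees by expanding the multipliers in base two and using a $p$-norm. Hence $Y$ is of type (II). In the second case, $Y$ contains a space of type (III) if it has a galbed subspace, and is of type (IV) if it does not.

The types are distinguished by properties of all their subspaces. By Lemma \ref{pert}, every subspace of a space of type (I) contains a solid basic sequence. In type (II) every subspace contains an unconditional basic sequence, but no solid one. In types (III) and (IV) every subspace contains a basic sequence, but no unconditional one; these two types differ by local boundedness. In type (V) there are no basic sequences.

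Type (I) is represented by $\ell_2$, type (III) by the space of \cite{GM}, and type (V) by a subspace of Kalton's space without basic sequences \cite{K}. The spaces $X_1$ and $X_2$ contain no solid basic sequence. Being Schwartz spaces, they contain no locally bounded subspace either. By the first paragraph they contain no galbed subspace. Thus $X_2$ is of type (II) and $X_1$ is of type (IV).
\end{proof}

\section{Operators on HI spaces}\label{ops}

An operator is \emph{strictly singular} if it is an isomorphic embedding on no subspace. It is \emph{compact} if it maps some neighborhood of zero to a relatively compact set. If $(z_n)$ is a regular basis and $\sum\rho(u_n)<\infty$, then $z_n\mapsto u_n$ defines a compact operator. Indeed, it maps a neighborhood of zero into the compact set $\{\sum t_nu_n:|t_n|\le1\}$. We also need a standard fact.

\begin{Lem}\label{compact}
Let $A$ and $K$ be operators between two F-spaces, with $A$ an isomorphic embedding and $K$ compact. Then $A+K$ has finite-dimensional kernel, and it is an isomorphic embedding on every subspace on which it is injective.
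\end{Lem}

\begin{proof}
Choose $\delta_0$ so that $K\{\rho\le\delta_0\}$ is relatively compact. If $\rho(z_n)\le\delta_0$ and $(A+K)z_n\to0$, then $(Az_n)$ has a convergent subsequence, and hence so does $(z_n)$. Thus the kernel is locally compact. If $A+K$ is not an embedding on a subspace, then by scaling down we find such a sequence in that subspace with $\rho(z_n)$ constant and positive. A limit point is a non-zero vector in the kernel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}(b)]
The operator $T$ is an automorphism of $X_1$. Apply \eqref{HI} to the spaces $Y\cap X_1^{(m)}$ and $T^{-1}Y$. We obtain inductively $z_n\in Y\cap X_1^{(n)}$, $w_n\in T^{-1}Y$ and a block basis $(y_n)$ with
$$\rho(z_n)\ge1/2,\qquad\rho(z_n-w_n)<2^{-n},\qquad\rho(z_n-y_n)<2^{-n-4}.$$
By Lemma \ref{pert}, $(z_n)$ is a regular basis of a subspace $Z\subset Y$. The formula $Kz_n=w_n-z_n$ defines a compact operator $Z\to X_1$, and $S=T|_Z+TK$ maps $Z$ into $Y$. For each $\lambda$, the operator $T-\lambda I$ is an embedding on the closed span of some tail of $(z_n)$. By Lemma \ref{compact}, so is $S-\lambda I$ on a further tail. Hence $S-\lambda I$ is not strictly singular.
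\end{proof}

We turn to Theorem \ref{few}. The main step does not use the HI property.

\begin{Prop}\label{tree}
Let $X$ be a Schwartz F-space with a regular basis $(e_n)$. Then $X$ has a subspace $Y$ with the following property. For every operator $T$ on $Y$ there are a scalar $\lambda$ and a block basis $(x_i)$ of $(e_n)$, contained in $Y$, such that
$$\inf_i\rho(x_i)>0\qquad\text{and}\qquad\rho(Tx_i-\lambda x_i)\to0.$$
\end{Prop}

\begin{proof}
There are numbers $\inf\rho(e_n)=\delta_0>\delta_1>\cdots$, tending to zero, such that for all $k\ge0$ and $M\ge1$ we have, for sufficiently large $n$,
\begin{equation}\label{tail}
x\in X^{(n)},\ \rho(x)\le\delta_{k+1}\quad\Longrightarrow\quad\rho(Mx)\le\delta_k.
\end{equation}
To see this, put $U=\{\rho\le\delta_k/2\}$, and choose $\delta_{k+1}$ so that for each $M$ there is a finite set $F$ with $\{\rho\le\delta_{k+1}\}\subset F+M^{-1}U$. Then project onto $X^{(n)}$, taking $n$ so large that the projection of $MF$ lies in $U$.

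\emph{The subspace.} For each triple $k_1<k_2<k_3$ of positive integers we take a separate directed tree. Each of its vertices and edges has a \emph{level}, denoted by $\lev$.
\begin{itemize}
\item The vertices are $v_n$ and $w_n$, $n\ge1$. They have level $k_1$.
\item An edge $s_n$ goes from $v_n$ to $v_{n+1}$. It has level $k_2$ for even $n$ and $k_3$ for odd $n$.
\item An edge $f_n$ goes from $w_n$ to $v_n$. It has level $h_n$, where the sequence $(h_n)$ has values in $\{k_3,k_3+1,\dots\}$ and takes each of them infinitely often.
\end{itemize}
Identify the set of all vertices and edges of all these trees with $\N$, in such a way that in each tree
$$w_n<v_n<w_{n+1},\quad v_{n+1}<s_n,\quad s_{n-1},s_n<f_n,\quad\text{and}\quad s_{n\pm1}<s_n\ \ (n\text{ odd}).$$
Terms involving $s_0$ are omitted throughout. The identification is possible because these relations generate a partial order in which each element has finitely many predecessors.

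Choose inductively $H_m\ge\max(2,2H_{m-1})$, increasing integers $q_m$, and vectors $b_m=t_me_{q_m}$ with $t_m>0$, so that:
\begin{enumerate}
\item[(i)] $H_m\ge1/t_l$ and $\rho\big((1+t_l)e_{q_l}/H_m\big)\le4^{-m}$ for $l<m$;
\item[(ii)] \eqref{tail} holds with $n=q_m-1$ and $M=H_m^4$, for all $k\le m+\lev(m)$;
\item[(iii)] $\rho(b_m/H_m^2)=\delta_{\lev(m)+1}$.
\end{enumerate}
By (ii) and (iii),
\begin{equation}\label{long}
\rho(H_m^2b_m)\le\delta_{\lev(m)}.
\end{equation}
Let $\phi_m$ be the coefficient functionals of $(b_m)$. For $y$ in the closed span of $(b_m)$, (iii) gives
\begin{equation}\label{detect}
\rho(y/H_m)<\delta_{\lev(m)+1}\quad\Longrightarrow\quad|\phi_m(y)|\le1/H_m.
\end{equation}
For each vertex $u$ put
$$y_u=b_u+\sum_{e\text{ leaves }u}b_e-\sum_{e\text{ enters }u}b_e,$$
and let $Y$ be the closed span of these vectors. If $e$ is an edge from $u$ to $u'$, then $\phi_e=\phi_u-\phi_{u'}$ on $Y$.

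Now let $T$ be an operator on $Y$. For each $k\ge0$ choose $\ell(k)>k$ such that
$$y\in Y,\ \rho(y)\le4\delta_{\ell(k)}\quad\Longrightarrow\quad\rho(Ty)<\delta_{k+1}.$$
We work in the tree with $k_1=\ell(0)$, $k_2=\ell(k_1)$ and $k_3=\ell(k_2)$. For its vertices put $a(u,u')=\phi_u(Ty_{u'})$ and $d(u)=a(u,u)$.

\emph{Off-diagonal entries.} A vertex $u$ lies on at most three edges, and these come after $u$. So \eqref{long} gives $\rho(H_u^2y_u)\le4\delta_{k_1}$. Hence $\rho(H_u^2Ty_u)<\delta_0$, and
\begin{equation}\label{head}
\text{all coordinates of $Ty_u$ with respect to $(e_n)$ have modulus at most $H_u^{-2}$.}
\end{equation}
By (i), $|a(u',u)|\le1/H_u$ for $u'<u$. If instead $u'>u$ and $u'$ is large, then
$$\rho(y_u/H_{u'})\le4^{-u'}+3\delta_{k_2}\le4\delta_{k_2}.$$
So $|a(u',u)|\le1/H_{u'}$ by \eqref{detect}. Thus, whenever $u\ne u'$ and $\max(u,u')$ is large,
\begin{equation}\label{off}
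|a(u',u)|\le1/H_{\max(u,u')}.
\end{equation}

\emph{Diagonal entries.} Put
$$z_n=y_{w_n}+y_{v_n}=b_{w_n}+b_{v_n}+b_{s_n}-b_{s_{n-1}}.$$
To the edge $e=f_n$ associate the vector $z=z_n$, and to $e=s_n$ the vector $z=z_n+z_{n+1}$. Each $b_l$ occurring in $z$ has $l<e$, with one possible exception: when $e=s_n$ has level $k_2$, the two terms $b_{s_{n\pm1}}$ may come later. These have level $k_3=\ell(k_2)$.

By (i) and \eqref{long}, if $e$ is large in terms of its level, then $\rho(z/H_e)\le4\delta_{\ell(\lev(e))}$. It follows from \eqref{detect} that $|\phi_e(Tz)|\le1/H_e$. Expanding $\phi_e(Tz)$ and using \eqref{off}, we obtain
$$|d(v_n)-d(v_{n+1})|\le7/H_{v_n},\qquad|d(w_n)-d(v_n)|\le3/H_{v_n}.$$
The first inequality holds for all large $n$, and the second when $n$ is large in terms of $h_n$. Since $H_m$ grows geometrically, $d(v_n)$ converges to a scalar $\lambda$, and
\begin{equation}\label{diag}
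|d(w_n)-\lambda|\le17/H_{v_n}
\end{equation}
when $n$ is large in terms of $h_n$.

\emph{Approximate eigenvectors.} Fix $k$ and $h\ge\max(\ell(k),k_3)$, and take a large $n$ with $h_n=h$. Put $w=w_n$ and $x=y_w=b_w+b_{f_n}$, so that $\rho(x)\ge\delta_{k_1+1}$. Write
$$Tx-\lambda x=x'+(d(w)-\lambda)b_w+x''-\lambda b_{f_n},$$
where $x'$ and $x''$ are the parts of $Tx$ before and after the coordinate $b_w$.

By \eqref{head} and (i), $\rho(x')\le w4^{-w}$. By \eqref{diag} and (i), the second term has F-norm at most $17\cdot4^{-v_n}$. Next,
$$\rho(x/H_{w+1})\le4^{-w-1}+\delta_h\le4\delta_{\ell(k)}.$$
Hence $\rho(x''/H_{w+1})\le\delta_{k+1}$, and (ii) with $m=w+1$ gives $\rho(x'')\le\delta_k$. Finally $\rho(\lambda b_{f_n})\le(1+|\lambda|)\delta_k$. Thus
$$\rho(Tx-\lambda x)\le(3+|\lambda|)\delta_k$$
if $n$ is large enough. Letting $k\to\infty$ and choosing these vectors successively, we obtain $(x_i)$.
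\end{proof}

\begin{proof}[Proof of Theorem \ref{few}]
Suppose there is no unconditional basic sequence. By Theorem \ref{old} and Lemma \ref{pert}, there is an HI subspace with a regular basis. Let $Y$ be the subspace of it given by Proposition \ref{tree}, and let $T$ be an operator on $Y$. Take $\lambda$ and $(x_i)$ as in that proposition, and put $S=T-\lambda I$. Passing to a subsequence, we may assume that $S$ is compact on the closed span $W$ of $(x_i)$.

Suppose $S$ is an embedding on a subspace $V$. On $V\oplus W$ the map
$$(v,w)\mapsto(S(v+w),\,v+w)$$
is the sum of the embedding $(v,w)\mapsto(Sv,v+w)$ and the compact operator $(v,w)\mapsto(Sw,0)$. By Lemma \ref{compact}, $V\cap W$ is finite-dimensional. After discarding finitely many $x_i$ we have $V\cap W=\{0\}$, and the same lemma shows that the map is an embedding. Then $V$ and $W$ are separated, which is impossible. So $S$ is strictly singular.
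\end{proof}

We finish by combining these results with those of \cite{ADK}. An F-space is \emph{atomic} if it has no proper subspace.

\begin{Cor}\label{last}
Every complex F-space contains a subspace which has an unconditional basis, or is HI with few operators, or is atomic, or is of type {\rm(IV)} and has no Schwartz subspace.
\end{Cor}

\begin{proof}
Apply Theorem \ref{list}. Spaces of type (III) have few operators by \cite[Theorem 6.12]{ADK}. A space of type (IV) with a Schwartz subspace is covered by Lemma \ref{pert} and Theorem \ref{few}.

It remains to consider a space without basic sequences. By \cite[Corollary 5.6]{ADK}, it contains an SHI space $Y$ in which the intersection $E\ne\{0\}$ of all subspaces is also the intersection of a decreasing sequence $(Y_n)$ of subspaces. If $E$ is infinite-dimensional, it is atomic. Suppose it is finite-dimensional, and let $T$ be an operator on $Y$ with kernel $F$. We claim that $TE\subset E$.

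This is clear if $E\subset F$. Otherwise $F$ is finite-dimensional and $Y/F$ is SHI, so $Y/F$ has no basic sequence. By Kalton's theorem \cite[Proposition 5.4]{ADK}, an F-space without basic sequences has no strictly weaker Hausdorff vector topology. Hence $T$ induces an embedding of $Y/F$ into $Y$, and each $TY_n$ is a subspace. Since $F$ is finite-dimensional, $\bigcap(Y_n+F)=E+F$. Therefore $E\subset\bigcap TY_n=TE$, and so $TE=E$. This proves the claim.

Now $T$ has an eigenvector in $E$, with eigenvalue $\lambda$ say. This vector lies in every subspace of $Y$, so $T-\lambda I$ is strictly singular.
\end{proof}

We do not know whether the last alternative in Corollary \ref{last} can be omitted.

\end{document}
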